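\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\T{{\mathcal T}}
\def\mm{{\mathfrak m}}
\def\Hom{\operatorname{Hom}}
\def\wt{\operatorname{wt}}

\begin{document}
\title[A short proof of the Aramaki--Takahashi theorem]{A short proof of the Aramaki--Takahashi theorem for an invertible polynomial of chain type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2019, Aramaki--Takahashi showed that, for an invertible polynomial of chain type, consecutive grading shifts of a single object form a full exceptional collection in the category of maximally-graded matrix factorizations. They also computed its Euler matrix.

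We give a short and self-contained proof of their theorem. The induction on the number of variables is replaced by one explicit complete intersection, whose stabilization is contractible and whose monomial basis gives the required relation among the grading shifts.
\end{abstract}
\maketitle

\section{Introduction}
Fix integers $n\ge 1$ and $a_1,\dots,a_n\ge 2$, and consider the invertible polynomial of chain type
\begin{equation}\label{eq:f}
f:=x_1^{a_1}x_2+x_2^{a_2}x_3+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}\in S:=\CC[x_1,\dots,x_n].
\end{equation}
Homological mirror symmetry compares the category ${\rm HMF}^{L_f}_S(f)$ of its maximally-graded matrix factorizations with the directed Fukaya category of the Berglund--H\"ubsch transpose $\widetilde f=x_1^{a_1}+x_1x_2^{a_2}+\dots+x_{n-1}x_n^{a_n}$. The Milnor number of $\widetilde f$ is
\begin{equation}\label{eq:mu}
\mu:=\sum_{i=0}^n(-1)^{n-i}d_i,\qquad\text{where } d_i:=a_1\cdots a_i,\quad d_0:=1.
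\end{equation}
A conjecture of Orlik--Randell \cite{OR}, settled in a modified form by Varolgunes \cite{V}, describes the Seifert matrix of $\widetilde f$ in a distinguished basis of vanishing cycles. Aramaki--Takahashi \cite{AT} found the following mirror statement. Its precise form is Theorem~\ref{thm:main}.

\begin{thm}[Aramaki--Takahashi]
The category ${\rm HMF}^{L_f}_S(f)$ has a full exceptional collection $(E,\tau E,\dots,\tau^{\mu-1}E)$, where $\tau$ is a grading shift. Its Euler matrix is $\prod_{i=0}^n(1-N^{d_i})^{(-1)^{n-i+1}}$, where $N$ is the upper triangular nilpotent Jordan block of size $\mu$.
\end{thm}

The difficult part is fullness. In \cite{AT} it is reduced, by the generation theorem of Kajiura--Saito--Takahashi \cite{KST}, to showing that the subcategory spanned by the collection is stable under $\tau$. This is done by induction on $n$. There is one construction for even $n$ and another for odd $n$, and each identifies the span of an auxiliary exceptional collection with the category of a shorter chain. Polishchuk--Varolgunes \cite{PV} remark that the details of this induction can be filled in with results of Hirano--Ouchi \cite{HO}, which rest on variation of GIT quotients. The other constructions of full exceptional collections for all chain polynomials that we know of, in \cite{HO} and in Favero--Kaplan--Kelly \cite{FKK}, also combine variation of GIT quotients with induction on $n$.

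The aim of this paper is to prove the theorem directly. The monomials of $f$ can be grouped into adjacent pairs in two ways. For $n=3$ these are
\begin{align*}
f&=x_1\cdot(x_1^{a_1-1}x_2)+x_3\cdot(x_2^{a_2}+x_3^{a_3-1})\\
&=x_2\cdot(x_1^{a_1}+x_2^{a_2-1}x_3)+1\cdot(x_3^{a_3}).
\end{align*}
The first grouping defines $E$ as the stabilization of $B=S/(x_1,x_3)$, as in \cite{AT}. The second has a coefficient equal to $1$, so the stabilization of $P=S/(x_1^{a_1}+x_2^{a_2-1}x_3,\ x_3^{a_3})$ is zero. On the other hand, $P$ is filtered by grading shifts of $B$. They lie in the range of $E,\tau E,\dots,\tau^\mu E$, and $E$ occurs exactly once. Hence $E$ is generated by its $\mu$ successors. Our contribution is the observation that this works for every $n$ and replaces the whole induction. The resulting proof takes for granted only the triangulated structure of ${\rm HMF}^{L_f}_S(f)$ and the exactness of the Koszul complex of a regular sequence.

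The paper is organized as follows. Section~2 fixes notation and contains three standard lemmas with their proofs. Section~3 states the theorem and Section~4 proves it. The computation of morphisms in Section~4.1 and the passage to the residue field in Section~4.3 follow \cite{AT}. The new step is Section~4.2.

\section{Preliminaries}
\subsection{Invertible polynomials}
The \emph{maximal grading} $L_f$ of \eqref{eq:f} is the abelian group with generators $\vec x_1,\dots,\vec x_n,\vec f$ and relations
\[
\vec f=a_i\vec x_i+\vec x_{i+1}\quad(1\le i<n),\qquad \vec f=a_n\vec x_n.
\]
We grade $S$ by $\deg x_i=\vec x_i$. All modules are finitely generated and $L_f$-graded, and $M(\vec l)_{\vec l'}:=M_{\vec l+\vec l'}$. Solving the relations from $i=n$ downwards gives a homomorphism $L_f\to\QQ$ which sends $\vec f$ to $1$ and each $\vec x_i$ into $(0,\frac12]$. Therefore $\vec f$ has infinite order and $S_{\vec 0}=\CC$.

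Modulo $\vec f$ the relations become $\vec x_{i+1}\equiv-a_i\vec x_i$ and $a_n\vec x_n\equiv 0$. Thus $L_f/\ZZ\vec f$ is cyclic of order $d_n$, with generator
\[
\vec\tau:=(-1)^n\vec x_1.
\]
Divide $\{1,\dots,n\}$ into $J:=\{n,n-2,\dots\}$ and $K:=\{n-1,n-3,\dots\}$, and define a $\ZZ$-grading of $S$, called the \emph{weight}, by
\begin{equation}\label{eq:wt}
\wt(x_j):=-d_{j-1}\quad(j\in J),\qquad \wt(x_k):=d_{k-1}\quad(k\in K).
\end{equation}
Since $\vec x_i\equiv(-1)^{i-1}d_{i-1}\vec x_1$, a monomial of weight $w$ has degree $w\vec\tau$ modulo $\vec f$.

\subsection{Matrix factorizations}
A \emph{matrix factorization} of $f$ \cite{Ei} is a graded free module $F=F_0\oplus F_1$ with an odd endomorphism $\delta_F$ such that $\delta_F^2=f$, whose components $F_0\to F_1$ and $F_1\to F_0(\vec f)$ preserve degrees. We write $\T:={\rm HMF}^{L_f}_S(f)$ for their homotopy category. It is triangulated, with translation $T(F_0,F_1,\delta_F)=(F_1,F_0(\vec f),-\delta_F)$, so that $T^2=(\vec f)$.

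Let $F\in\T$. Let $G$ be either a matrix factorization or a graded $S/(f)$-module; in the second case we regard $G$ as purely even, with $\delta_G=0$. In both cases
\[
D\phi:=\delta_G\phi-(-1)^{|\phi|}\phi\,\delta_F
\]
makes $\Hom_S(F,G)$ a $\ZZ/2$-graded complex. We denote its total cohomology by $H(F,G)$. As $D$ preserves degrees modulo $\vec f$, this $S$-module is graded by $L_f/\ZZ\vec f$. Its part of degree $i\vec\tau$ is written $H(F,G)_i$ and depends only on $i$ modulo $d_n$. We have
\begin{equation}\label{eq:shift}
H(F,G(\vec l))_i=H(F,G)_{i+w}\qquad\text{if }\vec l\equiv w\vec\tau \pmod{\vec f}.
\end{equation}
If $G\in\T$, then the definition of morphisms in $\T$, together with $T^2=(\vec f)$ and the fact that $\vec f$ has infinite order, gives
\begin{equation}\label{eq:hom}
H(F,G)_i=\bigoplus_{p\in\ZZ}\T(F,T^pG(i\vec\tau)),
\end{equation}
where the $p$-th summand has the parity of $p$. Finally, since $F$ is free, a short exact sequence of graded $S/(f)$-modules induces a long exact sequence for $H(F,-)_i$. In particular, if $H(F,-)_i$ vanishes on two of the three terms, then it vanishes on the third.

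\begin{defn}[cf.\ {\cite[Section~2.3]{D}}]
Let $y_1,\dots,y_s\in S$ be a regular sequence of homogeneous elements of degrees $\vec y_1,\dots,\vec y_s$, and let $f=\sum_r y_rh_r$ with $h_r\in S_{\vec f-\vec y_r}$. The \emph{stabilization} $M^{stab}\in\T$ of $M=S/(y_1,\dots,y_s)$ is the exterior algebra over $S$ on $e_1,\dots,e_s$, with
\[
\delta=\sum_r y_r\iota_r+\sum_r h_r\,e_r\wedge.
\]
Here $\iota_r$ is the contraction dual to $e_r$, and $e_{r_1}\wedge\dots\wedge e_{r_u}$ has parity $u$ and degree $\vec y_{r_1}+\dots+\vec y_{r_u}-\lceil u/2\rceil\vec f$.
\end{defn}

\begin{lem}[cf.\ {\cite[Lemma~4.2]{D}}]\label{lem:stab}
For every $F\in\T$ the following hold.
\begin{enumerate}
\item The projection $\pi\colon M^{stab}\to\wedge^0=S\to M$ induces an isomorphism $H(F,M^{stab})\cong H(F,M)$.
\item Each $h_r$ annihilates $H(F,M)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The map $\pi$ is surjective and $\pi\delta=0$, so it suffices to show that $\Hom_S(F,\ker\pi)$ is acyclic. The Koszul differential $\partial:=\sum_r y_r\iota_r$ is exact on $\ker\pi$. Let $\phi\colon F\to\ker\pi$ be a cocycle whose components have exterior degree at least $u$, and let $\phi_u$ be its component of degree $u$. The component of $D\phi=0$ in exterior degree $u-1$ reads $\partial\phi_u=0$. As $F$ is free, $\phi_u=\partial\psi$ for some $\psi\colon F\to\wedge^{u+1}$. The components of $\phi-D\psi$ then have exterior degree at least $u+1$. After at most $s+1$ such steps we reach $0$.

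(ii) We have $\delta\iota_r+\iota_r\delta=h_r$. Hence $h_r\phi=D(\iota_r\phi)$ for every cocycle $\phi\colon F\to M^{stab}$, and we apply (i).
\end{proof}
By (i) and the Yoneda lemma, $M^{stab}$ depends only on $M$ up to isomorphism. We write $\CC$ for the module $S/\mm$, where $\mm:=(x_1,\dots,x_n)$.

\begin{lem}[cf.\ {\cite{Ei}}]\label{lem:zero}
If $H(F,\CC)=0$, then $F\cong 0$ in $\T$.
\end{lem}
\begin{proof}
The complex $F/\mm F$ of graded vector spaces is dual to $\Hom_S(F,\CC)$, so it is exact and has a homogeneous contracting homotopy. Lift this to degree-preserving maps $\sigma\colon F_1\to F_0$ and $\sigma\colon F_0\to F_1(-\vec f)$. Then $\delta_F\sigma+\sigma\delta_F$ is a null-homotopic endomorphism of $F$ which is the identity modulo $\mm$. Its determinant lies in $S_{\vec 0}=\CC$ and hence equals $1$. So $F$ has an automorphism which is zero in $\T$.
\end{proof}

A sequence $(G_1,\dots,G_m)$ in $\T$ is an \emph{exceptional collection} if $H(G_i,G_i)_0$ is one-dimensional for all $i$ and $H(G_i,G_{i'})_0=0$ for $i>i'$. By \eqref{eq:hom} this is the usual notion. It is \emph{full} if every object of $\T$ is obtained from the $G_i$, up to isomorphism, by translations and cones.

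\begin{lem}[cf.\ {\cite{Bo}}]\label{lem:full}
Let $(G_1,\dots,G_m)$ be an exceptional collection such that $H(F,G_i)_0$ is finite-dimensional for all $F\in\T$ and all $i$. Suppose that $F\cong0$ whenever $H(F,G_i)_0=0$ for all $i$. Then the collection is full.
\end{lem}
\begin{proof}
Given $F^{(0)}\in\T$, define $F^{(1)},\dots,F^{(m)}$ by completing the coevaluation maps to exact triangles
\[
F^{(i)}\longrightarrow F^{(i-1)}\longrightarrow\bigoplus_{p}\T(F^{(i-1)},T^pG_i)^*\otimes T^pG_i\longrightarrow TF^{(i)}.
\]
The functor $H(-,G_i)_0$ takes the middle arrow to an isomorphism. For $i'<i$, the functor $H(-,G_{i'})_0$ vanishes on the third term. It follows successively that $H(F^{(i)},G_{i'})_0=0$ for all $i'\le i$. Thus $F^{(m)}\cong0$, and the triangles build $F^{(0)}$ from the $G_i$.
\end{proof}

\section{Main result}
Put $\epsilon:=0$ if $n$ is odd and $\epsilon:=1$ if $n$ is even. Pairing adjacent terms of \eqref{eq:mu} in the two possible ways gives
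\begin{equation}\label{eq:sums}
\mu=\epsilon+\sum_{j\in J}(a_j-1)d_{j-1},\qquad
d_n-\mu=1-\epsilon+\sum_{k\in K}(a_k-1)d_{k-1}.
\end{equation}
In particular $0<\mu<d_n$. As in \cite{OR,AT}, set
\[
\varphi_n(t):=\prod_{i=0}^n(1-t^{d_i})^{(-1)^{n-i}},\qquad \chi_n:=\varphi_n(N)^{-1},
\]
where $N$ is the $\mu\times\mu$ matrix with ones directly above the diagonal and zeros elsewhere. Every monomial of $f$ is divisible by some $x_j$ with $j\in J$, so we may define
\[
B:=S/(x_j\mid j\in J)=\CC[x_k\mid k\in K],\qquad E:=B^{stab}.
\]

\begin{thm}[{\cite[Theorem~3.6]{AT}}]\label{thm:main}
For $i\in\ZZ$ let $E_i:=E(i\vec\tau)$, that is,
\[
E_i=\begin{cases}
(S/(x_1,x_3,\dots,x_n))^{stab}(-i\vec x_1)&\text{if $n$ is odd},\\
(S/(x_2,x_4,\dots,x_n))^{stab}(i\vec x_1)&\text{if $n$ is even}.
\end{cases}
\]
For every $a\in\ZZ$, the sequence $(E_a,\dots,E_{a+\mu-1})$ is a full exceptional collection in ${\rm HMF}^{L_f}_S(f)$, and
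\[
\big(\chi(E_i,E_{i'})\big)_{i,i'=a}^{a+\mu-1}=\chi_n,\qquad
\chi(E_i,E_{i'}):=\sum_{p\in\ZZ}(-1)^p\dim_\CC\T(E_i,T^pE_{i'}).
\]
\end{thm}

\begin{rem}
The proof below is valid without change over any field in place of $\CC$.
\end{rem}

\section{Proof}
With the convention $x_{n+1}:=1$, define homogeneous polynomials
\[
g_0:=x_1^{a_1-1}x_2,\qquad g_i:=x_i^{a_i}+x_{i+1}^{a_{i+1}-1}x_{i+2}\quad(0<i<n),\qquad g_n:=x_n^{a_n}.
\]
Then $x_{i+1}g_i$ is the sum of the $i$-th and the $(i+1)$-st monomials of $f$, where the $0$-th and the $(n+1)$-st are taken to be zero. Summing over all $i$ of a fixed parity, we obtain
\begin{align}
f&=\sum_{j\in J}x_j\,g_{j-1},\label{eq:first}\\
f&=\epsilon\,x_1g_0+\sum_{j\in J}g_j\,x_{j+1}.\label{eq:second}
\end{align}
The first expression will give exceptionality and the Euler matrix. The second will give fullness.

\subsection{Morphisms}
We form $E=B^{stab}$ by means of \eqref{eq:first}.

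\begin{lem}[cf.\ {\cite[Lemmas~4.1 and 4.2]{AT}}]\label{lem:end}
The space $H(F,E)\cong H(F,B)$ is finite-dimensional for every $F\in\T$. The space $H(E,E)$ has a basis
\[
\theta^{c}\prod_{k\in K}x_k^{b_k},\qquad 0\le c\le 1-\epsilon,\quad 0\le b_k<a_k,
\]
in which this element has parity $c$ and lies in $H(E,E)_w$ for $w=c+\sum_{k\in K}b_kd_{k-1}$.
\end{lem}
\begin{proof}
Since all $a_j\ge2$, the images in $B$ of the elements $g_{j-1}$, $j\in J$, are the powers $x_k^{a_k}$, $k\in K$, together with $g_0=0$ when $n$ is odd. By Lemma~\ref{lem:stab}, $H(F,E)\cong H(F,B)$ is a finitely generated $B$-module killed by these powers. It is therefore finite-dimensional.

The $x_j$, $j\in J$, act by zero on $B$. So $\Hom_S(E,B)$ is, up to signs, the Koszul complex over $B$ of the elements $g_{j-1}$, $j\in J$. The powers $x_k^{a_k}$ form a regular sequence in $B$. Hence the cohomology is $B/(x_k^{a_k}\mid k\in K)$ for even $n$. For odd $n$, the element $g_0=0$ contributes a further tensor factor $\CC\oplus\CC\theta$. Here $\theta$ is dual to $e_1$, so it is odd and has degree $-\vec x_1=\vec\tau$ modulo $\vec f$. The degrees of the $x_k$ are given by \eqref{eq:wt}.
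\end{proof}

\begin{cor}\label{cor:exc}
The sequence $(E_a,\dots,E_{a+\mu-1})$ is an exceptional collection with Euler matrix $\chi_n$.
\end{cor}
\begin{proof}
By \eqref{eq:sums}, the integers $w$ in Lemma~\ref{lem:end} satisfy $0\le w\le d_n-\mu$. If $|i'-i|<\mu$, then $|w-(i'-i)|<d_n$, so $w\equiv i'-i\pmod{d_n}$ forces $w=i'-i$. Thus $H(E_i,E_{i'})_0=H(E,E)_{i'-i}$ is spanned by the basis elements with $w=i'-i$. There are none if $i'<i$ and exactly one if $i'=i$, so the collection is exceptional. Moreover, $\chi(E_i,E_{i'})$ is the coefficient of $t^{i'-i}$ in the polynomial
\[
(1-t)^{1-\epsilon}\prod_{k\in K}\frac{1-t^{d_k}}{1-t^{d_{k-1}}}=\frac{1-t^{d_n}}{\varphi_n(t)}.
\]
The Euler matrix is the value of this polynomial at $N$, which is $\chi_n$ because $N^{d_n}=0$.
\end{proof}

\subsection{Grading shifts}
Set
\[
P:=\begin{cases}
S/(g_n,g_{n-2},\dots,g_1)&\text{if $n$ is odd},\\
S/(x_1,g_n,g_{n-2},\dots,g_2)&\text{if $n$ is even},
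\end{cases}
\qquad B':=B/x_1B.
\]
By \eqref{eq:second}, $P$ is a module over $S/(f)$. Note that $B'=B$ when $n$ is odd.

\begin{lem}\label{lem:key}
The module $P$ has the following properties.
\begin{enumerate}
\item $H(F,P)=0$ for every $F\in\T$.
\item There are graded submodules $P=P^0\supset P^1\supset\dots\supset P^{\mu-\epsilon+1}=0$ such that $P^0/P^1\cong B'$ and each $P^w/P^{w+1}$ is a direct sum, possibly empty, of modules $B'(\vec l)$ with $\vec l\equiv w\vec\tau\pmod{\vec f}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A:=\CC[x_k\mid k\in K,\ k\ne1]\subset S$, which maps isomorphically onto $B'$. The ring $P$ is obtained from $A$ by adjoining $x_n,x_{n-2},\dots$ in this order. Each $x_j$ is subject to the equation $g_j=0$, which is monic of degree $a_j$ in $x_j$ and has coefficients in the ring already constructed. Hence the sequence defining $P$ is regular, and $P$ is a free $A$-module with basis
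\begin{equation}\label{eq:basis}
\prod_{j\in J}x_j^{b_j},\qquad 0\le b_j<a_j.
\end{equation}

(i) In \eqref{eq:second} the coefficient of $g_n$ is $x_{n+1}=1$. By Lemma~\ref{lem:stab}~(ii), it annihilates $H(F,P)$.

(ii) For $j\in J$ with $j<n$, both terms of $g_j$ have weight $-d_j$, because $(a_{j+1}-1)d_j-d_{j+1}=-d_j$. The other equations of $P$ are monomials, so $P$ is graded by weight. By \eqref{eq:sums}, the monomials \eqref{eq:basis} have weights between $-(\mu-\epsilon)$ and $0$, and only $1$ has weight $0$.

Let $P^w$ be the $A$-span of those monomials \eqref{eq:basis} whose weight is at most $-w$. All weights in $A$ are non-negative, so $P^w$ contains every element of $P$ of weight at most $-w$. The variables $x_j$, $j\in J$, have negative weights, and therefore $x_jP^w\subset P^{w+1}$. Also $x_1P=0$ when $n$ is even. Thus $P^w$ is an $L_f$-graded $S$-submodule, and $S$ acts on $P^w/P^{w+1}$ through $B'\cong A$. This quotient is free over $B'$ on the monomials \eqref{eq:basis} of weight $-w$. Such a monomial has degree $-\vec l$ with $\vec l\equiv w\vec\tau$, so it generates a copy of $B'(\vec l)$.
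\end{proof}

\begin{cor}\label{cor:shift}
Let $F\in\T$. If $H(F,B)_i=0$ for $a\le i\le a+\mu-1$, then $H(F,B)=0$.
\end{cor}
\begin{proof}
For every $i\in\ZZ$ we have the implication
\begin{equation}\label{eq:step}
H(F,B')_{i+w}=0\ \text{ for }1\le w\le\mu-\epsilon\quad\Longrightarrow\quad H(F,B')_i=0.
\end{equation}
Indeed, by Lemma~\ref{lem:key}~(ii) and \eqref{eq:shift}, the left hand side gives $H(F,P^1)_i=0$. Since $H(F,P)_i=0$ and $P/P^1\cong B'$, the right hand side follows.

We claim that $H(F,B)_{a-1}=0$. For odd $n$ this is \eqref{eq:step} with $i=a-1$. For even $n$ there is an exact sequence
\[
0\longrightarrow B(-\vec\tau)\xrightarrow{\ x_1\ }B\longrightarrow B'\longrightarrow0,
\]
so if two of $H(F,B)_{i-1}$, $H(F,B)_i$, $H(F,B')_i$ vanish, then so does the third. This gives $H(F,B')_i=0$ for $a+1\le i\le a+\mu-1$. Then $H(F,B')_a=0$ by \eqref{eq:step}, and hence $H(F,B)_{a-1}=0$.

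The hypothesis therefore holds with $a-1$ in place of $a$, and so $H(F,B)_i=0$ for all $i\le a$. These $i$ cover all residues modulo $d_n$.
\end{proof}

\subsection{The residue field}
Suppose that $F\in\T$ satisfies $H(F,E_i)_0=0$ for $a\le i\le a+\mu-1$. By \eqref{eq:shift} and Lemma~\ref{lem:stab}~(i) we have $H(F,E_i)_0\cong H(F,B)_i$, so Corollary~\ref{cor:shift} gives $H(F,B)=0$. Now divide the polynomial ring $B$ by its variables $x_k$, one at a time. Each step is an exact sequence
\[
0\longrightarrow M(-\vec x_k)\xrightarrow{\ x_k\ }M\longrightarrow M/x_kM\longrightarrow0,
\]
in which $H(F,M)=0$ implies $H(F,M/x_kM)=0$. We arrive at $H(F,\CC)=0$, and so $F\cong0$ by Lemma~\ref{lem:zero}.

Together with the finiteness in Lemma~\ref{lem:end}, this shows that Lemma~\ref{lem:full} applies to the exceptional collection of Corollary~\ref{cor:exc}. The collection is therefore full, and Theorem~\ref{thm:main} is proved.\qed

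\begin{rem}
Counted with $t^{-\wt}$, the monomials \eqref{eq:basis} have generating function
\[
\prod_{j\in J}\frac{1-t^{d_j}}{1-t^{d_{j-1}}}=\frac{\varphi_n(t)}{(1-t)^{\epsilon}}.
\]
Write $\varphi_n(t)=\sum_{i=0}^{\mu}c_it^i$. Taking Euler characteristics in Lemma~\ref{lem:key} gives $\sum_i c_i\,\chi(F,E_{a+i})=0$ for all $F\in\T$. Thus $P$ realizes the mirror of the linear relation among $\mu+1$ consecutive vanishing cycles in \cite[Theorem~1.3~(6)]{V}.
\end{rem}

\begin{rem}
The general devices behind Section~4.2 are not new. Relations in a singularity category obtained by filtering a perfect module are familiar from the Brieskorn--Pham case \cite{FU}. Moving a window of weights by means of a Koszul complex is the basic step in variation of GIT quotients \cite{BFK}. The weights \eqref{eq:wt} are those attached in \cite[Section~3.3]{FKK} to $x_1^{a_1}x_2+\dots+x_n^{a_n}x_{n+1}^b$, specialized to $b=1$; that paper takes $b\ge2$ and passes to a shorter chain. No result of these papers is used above.
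\end{rem}

\end{document}
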